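\documentclass[final,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{Vector dark solitons of the $n$-component defocusing Kundu--Eckhaus equation: infinite trains, global coordinates and total blackout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $n$-component defocusing Kundu--Eckhaus equation on a plane wave with distinct wavenumbers. The asymptotic analysis of two dark solitons in three components is extended to any $n$ and to infinitely many solitons with finite missing power and arbitrary positions. We then describe the collisions themselves. The $N$-dark solitons are shown to be in real-analytic one-to-one correspondence with the monic polynomials of degree $N$ whose roots lie in an explicit planar domain. The proof rests on the uniqueness of the positive solution of a matrix Riccati equation. We also determine the exact range of the intensities at given velocities. As a consequence of the correspondence, all components can vanish to order $m$ at a given point if and only if $N\ge nm$, and for $N=nm$ exactly one solution does so. Its field is exponentially small on an interval of length proportional to $N$.
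\end{abstract}

\end{frontmatter}

\section{Introduction}
Multi-component wave equations describe several modes of an optical fiber or several species of a Bose--Einstein condensate. When the components carry different wavenumbers, a dark soliton has its own depth in each of them and can reach zero in at most one. It is natural to ask how dark the field can become when many such solitons meet.

The Kundu--Eckhaus (KE) equation \cite{kundu,eck}
\begin{equation}
\ii q_t+q_{xx}+2\sigma|q|^2q+\rho^2|q|^4q+2\ii\rho(|q|^2)_xq=0
\end{equation}
adds a quintic term and a self-frequency shift to the nonlinear Schr\"odinger (NLS) equation. It is defocusing for $\sigma=-1$. We consider its defocusing $n$-component version
\begin{equation}\label{eq}
\ii q_{j,t}+q_{j,xx}-2|q|^2q_j+\rho^2|q|^4q_j+2\ii\rho(|q|^2q_j)_x-2\ii\rho\,(q^\dagger q_x)\,q_j=0,
\end{equation}
where $q=(q_1,\dots,q_n)^T$, $|q|^2=q^\dagger q$ and $\rho\in\R$. An asterisk denotes complex conjugation and a dagger the Hermitian conjugate. For $n=3$ this is the system of Wang and Xue \cite{wx}. (The fifth term is printed there with a $t$-derivative, but their gauge transformation requires the $x$-derivative.) For $\rho=0$ it is the vector NLS equation.

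Wang and Xue constructed dark solitons and breathers for $n=3$ by a binary Darboux transformation (DT), and computed the asymptotic solitons of one two-soliton solution. For the vector NLS equation, formulas for finitely many dark solitons were obtained by Dubrovin, Malanyuk, Krichever and Makhankov \cite{dmkm}, Ohta, Wang and Yang \cite{owy}, Kalla \cite{kalla}, Ling, Zhao and Guo \cite{lzg} and Tsuchida \cite{tsu}. Their collisions are known to be elastic \cite{owy,kalla}. Oscillating dark solitons were studied in \cite{cla}. More recent work treats Painlev\'e asymptotics for two components \cite{zgll} and dark soliton gases for one component \cite{bwyz,ygc}. For the KdV equation, limits of infinitely many solitons were constructed by Gesztesy, Karwowski and Zhao \cite{gkz}, and Marchenko \cite{mar} parametrized reflectionless potentials by data taken at one point.

To our knowledge, neither infinite trains nor the exact set of collision states has been described when the wavenumbers are distinct. The paper is arranged as follows. Section~\ref{s2} recalls the binary DT in a convenient form. Section~\ref{s3} carries out the asymptotic analysis for finitely or infinitely many solitons (Theorem~\ref{t1}). Section~\ref{s4} proves the main result, a global parametrization of the $N$-dark solitons by $N$ free points of a planar domain (Theorem~\ref{t2}), and finds the exact collision depth (Theorem~\ref{t3}). Section~\ref{s5} determines when all components vanish together (Theorem~\ref{t4}). Section~\ref{s6} concludes.

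\section{Binary Darboux transformation for the system \eqref{eq}}\label{s2}
Suppose that $u$ and a real function $\Phi$ satisfy
\begin{equation}\label{nls}
\ii u_t+u_{xx}-2|u|^2u=0,\qquad \Phi_x=|u|^2,\qquad \Phi_t=-2\Im(u^\dagger u_x).
\end{equation}
Substitution shows that $q=\ee^{-\ii\rho\Phi}u$ solves \eqref{eq}. Fix distinct real numbers $a_1,\dots,a_n$ and amplitudes $c_j>0$, and put $w=\sum_jc_j^2$, $w_1=\sum_ja_jc_j^2$. The seed solution is
\[
q_j^0=c_j\exp\{\ii[(a_j-\rho w)x-(a_j^2+2w-2\rho w_1)t]\}.
\]
Define
\[
\Lambda(z)=z+\sum_{j=1}^n\frac{c_j^2}{z-a_j},\qquad S(z)=\sum_{j=1}^n\frac{c_j^2}{|z-a_j|^2},
\]
with $S(a_j)=\infty$, and
\[
D=\{z\in\C:S(z)>1\},\qquad \Gamma=\{z:\Im z>0,\ S(z)=1\}.
\]
With $z=\mu-\lambda$, the characteristic equation of \cite{wx} reads $\Lambda(z)=-2\lambda$. Since $\Im\Lambda=(1-S)\Im z$, the roots in the upper half-plane that belong to real $\lambda$ are the points of $\Gamma$.

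The set $U=D\cap\R$ is a finite union of disjoint open intervals $U_1,\dots,U_r$. The function $S$ decreases strictly in $|\Im z|$. Hence $\Gamma$ is the graph of a positive analytic function $\eta(\xi)$ on $U$, and the components of $D$ are
\[
D_i=\{z:\operatorname{Re}z\in U_i,\ |\Im z|<\eta(\operatorname{Re}z)\}.
\]
On $\Gamma$ we have $\eta\le\sqrt w$ and $|z-a_j|\ge c_j$.

Choose distinct points $z_l=\xi_l+\ii\eta_l\in\Gamma$ and positions $x_l\in\R$, $l=1,\dots,N$. Let $Z=\mathrm{diag}(z_l)$ and $H=\mathrm{diag}(\eta_l)$. Define a row vector $\psi$ and a matrix $W$ by
\[
\psi_l=\sqrt{2\eta_l}\,\ee^{\ii z_lx-\ii z_l^2t+\eta_lx_l},\qquad
W_{lm}=\delta_{lm}+\frac{\ii\psi_l^*\psi_m}{z_m-z_l^*}.
\]
Thus $|\psi_l|^2=2\eta_l\ee^{-2\theta_l}$ with $\theta_l=\eta_l(x-2\xi_lt-x_l)$. Since $W=1+\int_x^\infty\psi^\dagger\psi\,dx'$, the matrix $W$ is positive definite. Put
\begin{gather*}
\chi=\psi W^{-1},\qquad h=\chi\psi^\dagger,\qquad v(z)=\ii(z-Z^\dagger)^{-1}\psi^\dagger,\qquad y(z)=W^{-1}v(z),\\
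\Psi(z)=1-\chi v(z),\qquad K(z,\zeta)=1+\ii(z-\zeta^*)\,y(\zeta)^\dagger v(z).
\end{gather*}

The following statements are verified in the Appendix by the method of matrix identities, as in \cite{fkrs}.

\begin{lemma}\label{l1}
For real $a$ and complex $z,\zeta$,
\begin{gather}
WZ-Z^\dagger W=\ii\psi^\dagger\psi+2\ii H,\label{i1}\\
\ii(a-Z^\dagger)^{-1}W-\ii W(a-Z)^{-1}=v(a)v(a)^\dagger+2H|a-Z|^{-2},\label{i2}\\
K(z,\zeta)=\Psi(z)\Psi(\zeta)^*+2y(\zeta)^\dagger Hy(z),\label{i3}\\
\sum_jc_j^2\,\frac{K(z,\zeta)-K(z,a_j)K(a_j,\zeta)}{(z-a_j)(\zeta^*-a_j)}=2y(\zeta)^\dagger Hy(z),\label{i4}\\
\Psi_x(z)=\ii\sum_jc_j^2\,\frac{\Psi(z)-\Psi(a_j)K(z,a_j)}{z-a_j},\label{i5}\\
K_x(z,a)=\ii(z-a)\,[\Psi(z)\Psi(a)^*-K(z,a)].\label{i6}
\end{gather}
\end{lemma}

\begin{proposition}\label{p1}
The functions
\begin{equation}\label{sol}
q_j=q_j^0\,\Psi(a_j)\,\ee^{-\ii\rho h},\qquad j=1,\dots,n,
\end{equation}
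form a smooth solution of \eqref{eq} on $\R^2$, and $|q|^2=w+h_x$.
\end{proposition}

We call \eqref{sol} an \emph{$N$-dark soliton}. It is the known solution of \cite{dmkm,lzg,wx}, with the KE phase written explicitly. Its solitons have velocities $2\xi_l$.

The rational function $\Psi$ can be written as
\[
\Psi=P/Q,\qquad Q(z)=\prod_l(z-z_l^*),
\]
where $P=P(z;x,t)$ is monic of degree $N$. From $\chi W=\psi$ and the definition of $\Psi$ we get
\begin{equation}\label{res}
\chi_l=\psi_l\Psi(z_l),\qquad \operatorname*{Res}_{z=z_l^*}\Psi=-\ii\psi_l^*\chi_l=-\ii|\psi_l|^2\Psi(z_l).
\end{equation}
Comparison of residues and of values at infinity then gives
\begin{equation}\label{pf}
\Psi(z)\Psi(z^*)^*=1-\sum_l\frac{\omega_l}{(z-z_l)(z-z_l^*)},\qquad \omega_l=2\eta_l|\chi_l|^2 .
\end{equation}

\section{Dark solitons and asymptotic analysis}\label{s3}
For $N=1$, formula \eqref{sol} is $q_j=q_j^0g_{j1}(\theta_1)$, where
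\[
g_{jl}(\theta)=\Big[1-\frac{\ii\eta_l(1-\tanh\theta)}{a_j-z_l^*}\Big]\ee^{-\ii\rho\eta_l(1-\tanh\theta)} .
\]
These factors satisfy $|g_{jl}|\le1$ and $|g_{jl}-1|\le2(c_j^{-1}+|\rho|)\eta_l$. Define
\[
A_{lm}=\frac{|z_l-z_m|^2}{|z_l-z_m^*|^2},\qquad
x_l^\pm=x_l+\frac1{2\eta_l}\sum_{m:\ \pm(\xi_m-\xi_l)>0}\ln A_{lm},
\]
and $\theta_l^\pm=\eta_l(x-2\xi_lt-x_l^\pm)$.

\begin{theorem}\label{t1}
Let $(z_l)$ be a finite or infinite sequence of distinct points of $\Gamma$ with $\sum_l\eta_l<\infty$, and let the $x_l\in\R$ be arbitrary. Denote by $q^{[L]}$ the solution \eqref{sol} built from the first $L$ points.
\begin{enumerate}
\item[(i)] On all of $\R^2$,
\begin{equation}\label{remove}
|q_j^{[L]}-q_j^{[L-1]}|\le2(1+|\rho|c_j)\,\eta_L .
\end{equation}
The uniform limit $q$ is a smooth solution of \eqref{eq}, with $|q_j|\le c_j$ and $\int_\R(w-|q|^2)\,dx=2\sum_l\eta_l$.
\item[(ii)] All $x_l^\pm$ are finite, and
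\[
\lim_{t\to\pm\infty}\ \sup_{x\in\R}\Big|q_j-q_j^0\prod_lg_{jl}(\theta_l^\pm)\Big|=0 .
\]
For finitely many solitons the supremum is $O(\ee^{-2\gamma\eta_{\min}|t|})$, where $\gamma=\min_{l\ne m}|\xi_l-\xi_m|$ and $\eta_{\min}=\min_l\eta_l$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Psi(z)=\det(W-v(z)\psi)/\det W$ and $h=-(\ln\det W)_x$. Expand both determinants in principal minors and use Cauchy's determinant. This gives
\begin{equation}\label{exp}
\Psi(z)=\mathbb E\prod_{l\in I}\frac{z-z_l}{z-z_l^*},\qquad h=\mathbb E\sum_{l\in I}2\eta_l .
\end{equation}
Here $I$ is a random subset of $\{1,\dots,L\}$ with law
\[
\pi(I)\propto\prod_{l\in I}\ee^{-2\theta_l}\prod_{l<m,\ l,m\in I}A_{lm}.
\]
In particular $|\Psi(a_j)|\le1$.

(i) Let $W$ have size $L$ and put $d=(W^{-1})_{LL}>0$. Let $\widetilde W$ be $W$ without its last row and column, and let $\widetilde h,\widetilde\Psi$ belong to $q^{[L-1]}$. The block inversion formula
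\[
W^{-1}=(\widetilde W^{-1}\oplus0)+d^{-1}W^{-1}e_Le_L^\dagger W^{-1}
\]
gives
\[
h-\widetilde h=|\chi_L|^2/d,\qquad \Psi(a)-\widetilde\Psi(a)=-\chi_Ly_L(a)/d .
\]
Multiply \eqref{i1} and \eqref{i2} by $W^{-1}$ on both sides and take the $(L,L)$ entries. The terms containing $H$ are positive, so
\[
|\chi_L|^2\le2\eta_Ld,\qquad |y_L(a)|^2\le2\eta_Ld/|a-z_L|^2 .
\]
Hence $0\le h-\widetilde h\le2\eta_L$ and $|\Psi(a_j)-\widetilde\Psi(a_j)|\le2\eta_L/c_j$. This proves \eqref{remove}.

By \eqref{exp}, each derivative of $\Psi(a_j)$ or $h$ is a polynomial in expectations of products of the random variables $\prod_{l\in I}(a_j-z_l)/(a_j-z_l^*)$, $\sum_{l\in I}\eta_l$ and $\sum_{l\in I}\xi_l\eta_l$. These are bounded independently of $L,x,t$. By interpolation all derivatives converge uniformly, so $q$ is a smooth solution. The integral follows from $|q|^2=w+h_x$, because $h$ tends to $0$ as $x\to+\infty$ and to $2\sum_l\eta_l$ as $x\to-\infty$.

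(ii) First let the sequence be finite. Let $\pi^\pm$ be the law under which the events $l\in I$ are independent, with odds $\ee^{-2\theta_l^\pm}$. Replacing $\pi$ by $\pi^\pm$ in \eqref{exp} turns \eqref{sol} into $q_j^0\prod_lg_{jl}(\theta_l^\pm)$. It therefore suffices to compare the two laws.

Given $(x,t)$ with $\pm t>0$, choose $l$ to minimize $|x-2\xi_lt|$. For $m\ne l$, the number $x-2\xi_mt$ has modulus at least $\gamma|t|$ and has the sign of $(\xi_l-\xi_m)t$. Under either law, the odds of $m\in I$, given the rest of $I$, equal $\ee^{-2\theta_m}$ up to a factor bounded above and below. So under either law, with probability $1-O(\ee^{-2\gamma\eta_{\min}|t|})$,
\[
I\setminus\{l\}=\{m:\pm(\xi_m-\xi_l)>0\}.
\]
Conditionally on this event, both laws give $l\in I$ the odds $\ee^{-2\theta_l^\pm}$. This proves the finite case, uniformly in $x$.

Now let the sequence be infinite. Since $\eta_m\to0$, each $z_l$ is at a positive distance from the other points. The series defining $x_l^\pm$ therefore converge, because $-\ln A_{lm}\le4\eta_l\eta_m/|z_l-z_m|^2$. Each $g_{jl}$ is Lipschitz, $|g_{jl}|\le1$, and $\sum_l\sup|g_{jl}-1|<\infty$. By dominated convergence, the asymptotic product of $q^{[L]}$ converges uniformly on $\R^2$ to the infinite product. Apply the finite case to $q^{[L]}$ and then let $L\to\infty$, using (i).
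\end{proof}

No spacing or ordering of the $x_l$ is required, so the incoming positions $x_l^-$ can be prescribed freely.

The two-soliton example of \cite{wx} has $(a_1,a_2,a_3)=(-1,1,2)$, $c_j=1$, $\lambda_1=-\frac12$ and $\lambda_2=-\frac18$. In our notation,
\begin{equation}\label{ex}
z_1=1+\ii\sqrt2,\qquad z_2=\frac{1+\ii\sqrt7}2,\qquad A_{12}=\frac{4-\sqrt{14}}{4+\sqrt{14}}=\frac{2\sqrt{14}-7}{2\sqrt{14}+7}.
\end{equation}
This is the phase shift found there.

\section{Dark soliton collisions}\label{s4}
We now look inside the interaction region. The $N$-dark solitons are labelled by the open set
\[
\mathcal M_N=\{(\xi_1,\dots,\xi_N,x_1,\dots,x_N)\in U^N\times\R^N:\ \xi_1<\dots<\xi_N\}.
\]
Let $\mathcal P_N$ be the set of monic polynomials of degree $N$ with all roots in $D$. Multiple roots are allowed. Through the coefficients, $\mathcal P_N$ is an open subset of $\C^N$.

\begin{theorem}\label{t2}
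For every $(x_0,t_0)$, the map that sends an $N$-dark soliton to $P(\cdot\,;x_0,t_0)$ is a real-analytic diffeomorphism of $\mathcal M_N$ onto $\mathcal P_N$. The number of roots of $P$ in $D_i$ equals the number of $\xi_l$ in $U_i$.
\end{theorem}

Thus any $N$ points of $D$ determine all $N$ velocities and all $N$ positions. For $n=1$ the domain $D$ is a disk. The statement is then the analogue of a classical fact: the zeros of an orthogonal polynomial on the unit circle can be prescribed freely in the disk, and they determine its Schur parameters \cite{simon}. For $n\ge2$ we replace the Schur recursion by a Riccati equation.

By \eqref{exp}, $P$ depends on $x,t,x_l$ only through the $\theta_l$. We may therefore take $x_0=t_0=0$.

\medskip\noindent\emph{The Riccati equation.}
The entries of $Y(z)=Q(z)y(z)$ form a basis of the polynomials of degree at most $N-1$, because the entries of $v$ are linearly independent and $W$ is invertible. Put
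\[
b(z,\zeta)=2Y(\zeta)^\dagger HY(z),\qquad k(z,\zeta)=P(z)P(\zeta)^*+b(z,\zeta).
\]
Then $b(\zeta,\zeta)>0$ for every $\zeta$. By \eqref{i3}, $k=Q(z)Q(\zeta)^*K$. In particular,
\begin{equation}\label{diag}
|Q(s)|^2=|P(s)|^2+b(s,s),\qquad s\in\R .
\end{equation}
Identity \eqref{i4} becomes an equation for $b$ that involves only $P$ and the background:
\begin{equation}\label{ric}
b(z,\zeta)=\sum_jc_j^2\,\frac{k(z,\zeta)-k(z,a_j)k(a_j,\zeta)/k(a_j,a_j)}{(z-a_j)(\zeta^*-a_j)} .
\end{equation}

\begin{lemma}\label{l2}
All roots of $P$ lie in $D$.
\end{lemma}

\begin{proof}
Let $P(\zeta)=0$. Since $a_j\in D$, we may assume $\zeta\ne a_j$ for all $j$. We have $k(\cdot,\zeta)=b(\cdot,\zeta)$, so \eqref{ric} at $z=\zeta$ gives
\[
(S(\zeta)-1)\,b(\zeta,\zeta)=\sum_j\frac{c_j^2\,|k(a_j,\zeta)|^2}{|\zeta-a_j|^2\,k(a_j,a_j)} .
\]
If the right side vanished, \eqref{ric} would give
\[
b(z,\zeta)\Big[1-\sum_j\frac{c_j^2}{(z-a_j)(\zeta^*-a_j)}\Big]=0\quad\text{for all }z .
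\]
The bracket tends to $1$ as $z\to\infty$, so $b(\cdot,\zeta)\equiv0$. This contradicts $b(\zeta,\zeta)>0$. Hence $S(\zeta)>1$.
\end{proof}

Neither $z_l$ nor $z_l^*$ lies in $D$. Hence $\omega_l>0$, and \eqref{res} recovers the positions from $P$ and $Q$:
\begin{equation}\label{pos}
2\eta_l\,\ee^{2\eta_lx_l}=\ii\,\frac{P(z_l^*)\,Q(z_l)}{Q'(z_l^*)\,P(z_l)} .
\end{equation}

Next we write \eqref{ric} in variational form. Let $\mathcal V$ be the space of linear functionals on the polynomials of degree at most $N-1$. A Hermitian kernel $\sum_i\pm p_i(z)p_i(\zeta)^*$ defines the Hermitian form $\ell\mapsto\sum_i\pm|\ell(p_i)|^2$. We write $b[\ell]$ for the form of $b$. It is positive definite on $\mathcal V$.

For $\ell\in\mathcal V$, let $E_j(\ell)$ be the set of functionals $\hat\ell$ on the polynomials of degree at most $N$ such that
\[
\hat\ell\big((z-a_j)p\big)=\ell(p)\qquad\text{whenever }\deg p\le N-1 .
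\]
This is an affine line, parametrized by $\hat\ell(1)$. The $j$th numerator in \eqref{ric} is divisible by $(z-a_j)(\zeta^*-a_j)$. So on $E_j(\ell)$, the value $k[\hat\ell]$ equals the form of the $j$th fraction at $\ell$ plus $|\hat\ell(k(\cdot,a_j))|^2/k(a_j,a_j)$. Since $k(a_j,a_j)>0$, this last term vanishes at exactly one point $\ell_j\in E_j(\ell)$, which depends linearly on $\ell$. Therefore \eqref{ric} is equivalent to
\begin{equation}\label{var}
b[\ell]=\sum_jc_j^2\min_{\hat\ell\in E_j(\ell)}\big(|\hat\ell(P)|^2+b[\hat\ell]\big)=\sum_jc_j^2\big(|\ell_j(P)|^2+b[\ell_j]\big).
\end{equation}
A form on $\mathcal V$ is applied to $\hat\ell$ by restricting $\hat\ell$ to degree at most $N-1$.

The next lemma adapts Krasnosel'skii's uniqueness argument for monotone concave maps \cite{kra}. The location of the roots of $P$ supplies the strictness.

\begin{lemma}\label{l3}
Let $P\in\mathcal P_N$, and let $b$ be a positive definite solution of \eqref{var} with minimizers $\ell_j$. If a Hermitian form $\Delta$ on $\mathcal V$ satisfies $\Delta[\ell]\le\sum_jc_j^2\Delta[\ell_j]$ for all $\ell$, then $\Delta\le0$.
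\end{lemma}

\begin{proof}
Suppose that $\alpha=\max_{\ell\ne0}\Delta[\ell]/b[\ell]$ is positive. The form $\Delta_1=\alpha b-\Delta$ is positive semidefinite and has a null space $\mathcal N\ne\{0\}$. By \eqref{var} and the hypothesis,
\[
\Delta_1[\ell]\ge\sum_jc_j^2\big(\alpha|\ell_j(P)|^2+\Delta_1[\ell_j]\big).
\]
Let $L_j\ell\in\mathcal V$ be the restriction of $\ell_j$. For $\ell\in\mathcal N$ we conclude that $\ell_j(P)=0$ and $L_j\ell\in\mathcal N$.

Define $T:\mathcal V\to\mathcal V$ by $(T\ell)(p)=\ell(zp\bmod P)$. Its eigenvalues are the roots of $P$. For $\ell\in\mathcal N$, the conditions $\ell_j\in E_j(\ell)$ and $\ell_j(P)=0$ give $(T-a_j)L_j\ell=\ell$. So $L_j$ is a bijection of $\mathcal N$, with inverse $T-a_j$. In particular $T\mathcal N\subset\mathcal N$.

Choose an eigenvector $\ell\in\mathcal N$ of $T$, with eigenvalue $\zeta$. Then $\zeta\ne a_j$ and $L_j\ell=\ell/(\zeta-a_j)$. Now \eqref{var} reads $b[\ell]=S(\zeta)b[\ell]$. This is impossible, since $\zeta$ is a root of $P$ and hence $S(\zeta)>1$.
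\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The map is real-analytic, and it takes values in $\mathcal P_N$ by Lemma~\ref{l2}.

\emph{It is injective.} Suppose that two points of $\mathcal M_N$ give the same $P$, with forms $b$ and $\tilde b$. Use the minimizers $\ell_j$ of $b$ as competitors in \eqref{var} for $\tilde b$, and subtract the equation for $b$. This shows that $\Delta=\tilde b-b$ satisfies the hypothesis of Lemma~\ref{l3}. So $\tilde b\le b$, and by symmetry $\tilde b=b$. Then \eqref{diag} determines the $z_l$, and \eqref{pos} determines the $x_l$.

\emph{It is a local diffeomorphism.} Take a tangent vector to $\mathcal M_N$ with $\delta P=0$, and differentiate \eqref{var}. The lines $E_j(\ell)$ are fixed, so the variation of the minimizers does not contribute. We obtain $\delta b[\ell]=\sum_jc_j^2\,\delta b[\ell_j]$. Lemma~\ref{l3}, applied to $\pm\delta b$, gives $\delta b=0$. The real polynomial $|Q(s)|^2$ has the simple roots $z_l,z_l^*$, so \eqref{diag} gives $\delta z_l=0$. Then \eqref{pos} gives $\delta x_l=0$. Both spaces have real dimension $2N$, so the differential is invertible.

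\emph{It is proper.} Evaluating \eqref{pf} at $z=\xi_l$ gives $\omega_l\le\eta_l^2$. Clearing denominators in \eqref{pf} and setting $z=z_l$ gives
\[
|P(z_l)P(z_l^*)|=\omega_l\prod_{m\ne l}|z_l-z_m|\,|z_l-z_m^*| .
\]
If $P$ stays in a compact subset of $\mathcal P_N$, then $|P|$ is bounded above and below on $\partial D$. Every factor on the right is bounded above, because $D$ is bounded. Hence all $\eta_l$ and all $|z_l-z_m|$ are bounded below. By \eqref{pos} the $x_l$ are bounded. So the data stay in a compact subset of $\mathcal M_N$.

\emph{It is surjective.} The components of $\mathcal P_N$ are labelled by the numbers $N_i$ of roots in $D_i$. The components of $\mathcal M_N$ are labelled by the numbers $N_i$ of $\xi_l$ in $U_i$. As all $x_l\to-\infty$ we have $\psi\to0$ and $P\to Q$, so the real parts of the roots tend to the $\xi_l$. Each component of $\mathcal M_N$ therefore maps into the component of $\mathcal P_N$ with the same label. Its image is open and closed, so it is that whole component.
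\end{proof}

The inverse map can be computed by iteration. Let $\mathcal R(b)$ denote the right side of \eqref{ric}. By \eqref{var}, $\mathcal R$ is monotone, and for $0<\alpha<1$ the solution $b$ satisfies $\mathcal R(\alpha b)\ge\alpha b$ and $\mathcal R(b/\alpha)\le b/\alpha$. The iterates of $\alpha b$ and $b/\alpha$ thus converge monotonically to positive definite fixed points, which equal $b$ by Lemma~\ref{l3}. Every positive definite form lies between some $\alpha b$ and $b/\alpha$. So the iteration converges to $b$ from every positive definite initial form.

We next fix the velocities and find which intensities can occur. The weights $\omega_l$ play the role of Marchenko's measure \cite{mar}. Put
\[
F_\omega(s)=\sum_l\frac{\omega_l}{|s-z_l|^2},\qquad
\mathcal K=\{\omega\in(0,\infty)^N:\ F_\omega(s)\le1\text{ for all }s\in\R\}.
\]

\begin{theorem}\label{t3}
Fix distinct $z_1,\dots,z_N\in\Gamma$ and a point $(x_0,t_0)$. As the positions range over $\R^N$, the vector $(|q_j(x_0,t_0)|^2)_j$ fills exactly the convex set
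\[
\big\{\big(c_j^2(1-F_\omega(a_j))\big)_j:\ \omega\in\mathcal K\big\}.
\]
In particular $|q_j|<c_j$ everywhere. Moreover,
\begin{equation}\label{depth}
\inf|q|^2=w-\min\Big\{\nu(\R):\ \int_\R\frac{d\nu(s)}{|s-z_l|^2}\ge1\text{ for all }l\Big\},
\end{equation}
where $\nu$ ranges over the positive measures on $\R$.
\end{theorem}

\begin{proof}
By \eqref{pf}, $|\Psi(s)|^2=1-F_\omega(s)$ on $\R$. So $\omega\in\mathcal K$, and the intensities have the stated form.

Conversely, let $\omega\in\mathcal K$. The monic real polynomial $|Q(s)|^2(1-F_\omega(s))$ is nonnegative on $\R$. It therefore equals $|P_0(s)|^2$ for some monic $P_0$ of degree $N$. The function $\Psi_0=P_0/Q$ satisfies \eqref{pf}. Taking residues at $z_l^*$ shows that $\Psi_0(z_l)\ne0$ and
\[
\ii\operatorname*{Res}_{z=z_l^*}\Psi_0\Big/\Psi_0(z_l)=\frac{\omega_l}{2\eta_l|\Psi_0(z_l)|^2}>0 .
\]
Choose $x_l$ so that $|\psi_l(x_0,t_0)|^2$ equals this number, and put $\chi^0_l=\psi_l\Psi_0(z_l)$. Comparison of residues gives $\Psi_0=1-\chi^0v$. Evaluating this at the points $z_l$ gives $\chi^0W=\psi$. Hence $\chi^0=\chi$ and $\Psi_0=\Psi$, so $\omega$ is attained.

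Since $S(z_l)=1$, we have $|q|^2=w-\sum_l\omega_l$. Let $\mathcal C$ be the convex hull of the compact curve $\{(|s-z_l|^{-2})_l:s\in\R\cup\{\infty\}\}$, and let $p$ range over the probability vectors in $\R^N$. The minimax theorem gives
\[
\Big(\sup_{\mathcal K}\sum_l\omega_l\Big)^{-1}=\min_p\max_{g\in\mathcal C}\,p\cdot g=\max_{g\in\mathcal C}\min_lg_l .
\]
The last quantity is the reciprocal of the minimum in \eqref{depth}.
\end{proof}

For $N=2$, the pair $(\theta_1,\theta_2)$ takes every value as $(x,t)$ ranges over $\R^2$. Theorem~\ref{t3} then describes the intensities of each single solution.

In the example \eqref{ex}, $|a_2-z_1|^2=|a_2-z_2|^2=2$. Hence $\omega_1+\omega_2=2F_\omega(a_2)$, and
\[
|q|^2=1+2|q_2|^2\qquad\text{on }\R^2 .
\]
Since $F_\omega'(a_2)=-\omega_2/4\ne0$, we have $F_\omega(a_2)<1$. The first soliton alone is black in $q_2$, so the total intensity has infimum $1$. This value is never attained.

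\section{Blackout solutions}\label{s5}
We say that $q$ has a \emph{blackout of order $m$} at $(x_0,t_0)$ if $\partial_x^kq(x_0,t_0)=0$ for $0\le k<m$. Put $B(z)=\prod_j(z-a_j)$ and $\kappa_0=\max_j|a_j|+\sqrt w$.

\begin{theorem}\label{t4}
On every background the following hold.
\begin{enumerate}
\item[(i)] Let $J\subset\{1,\dots,n\}$ be nonempty. There is an $N$-dark soliton with $q_j(0,0)=0$ for all $j\in J$ if and only if $N\ge|J|$. For $N=|J|$ it is unique.
\item[(ii)] An $N$-dark soliton has a blackout of order $m\ge1$ at $(x_0,t_0)$ if and only if $B^m$ divides $P(\cdot\,;x_0,t_0)$. Such a solution exists if and only if $N\ge nm$. For $N=nm$ exactly one has this blackout at the origin. For $N>nm$ those that do form a manifold diffeomorphic to $\mathcal P_{N-nm}$.
\item[(iii)] At a blackout of order $m\ge1$, whatever the value of $N$,
\begin{equation}\label{hole}
|q(x,t_0)|\le\kappa_0\Big(\frac{2\ee\kappa_0|x-x_0|}{m}\Big)^m,\qquad x\in\R .
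\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Take $x_0=t_0=0$ and work on the line $t=0$.

(i) By \eqref{sol}, $q_j=0$ exactly when $P(a_j)=0$. The $a_j$ are distinct points of $D$, so the claim follows from Theorem~\ref{t2}.

(ii) Write $\Psi(z)=\sum_{s\ge0}\Psi_{j,s}(x)(z-a_j)^s$ near $a_j$. Multiply \eqref{i5} by $z-a_j$ and compare coefficients. This gives
\[
\Psi_{j,s+1}=-\ii c_j^{-2}\,\partial_x\Psi_{j,s}+\cdots,
\]
where the dots denote a linear combination of $\Psi_{j,0},\dots,\Psi_{j,s}$ and the $\Psi_{k,0}$, with smooth coefficients.

The vector $q(\cdot,0)$ is analytic and not identically zero. Let $m'$ be its exact order of vanishing at $x=0$. Then $\Psi_{k,0}=O(x^{m'})$ for all $k$, and induction on $s$ yields
\[
\Psi_{j,s}=(-\ii c_j^{-2})^s\,\partial_x^s\Psi_{j,0}+O(x^{m'-s+1}),\qquad 0\le s\le m' .
\]
At $x=0$, therefore, $\Psi_{j,s}=0$ for all $j$ and all $s<m'$, while $\Psi_{j,m'}\ne0$ for some $j$. So $B^{m'}$ is the highest power of $B$ that divides $P$. The remaining claims follow from Theorem~\ref{t2}.

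(iii) Put $u_j=c_j\ee^{\ii a_jx}\Psi(a_j)$, so that $|u|=|q|$. Define
\[
f_j(z,x)=c_j\ee^{-\ii a_jx}\,\frac{K(z,a_j)}{(z-a_j)\Psi(z)},\qquad |z|>\kappa_0 .
\]
In this region $S<1$. By Lemma~\ref{l2}, $f$ is holomorphic in $z$. By \eqref{i3}, $f_j=u_j^*/z+O(z^{-2})$. Setting $\zeta=z$ in \eqref{i3} and \eqref{i4} gives
\[
|\Psi(z)|^2(1-|f|^2)=(1-S(z))K(z,z)\ge0,
\]
so $|f|\le1$. With $u\cdot f=\sum_ju_jf_j$, identities \eqref{i5} and \eqref{i6} give
\begin{equation}\label{weyl}
f_x=\ii u^*-\ii\Lambda(z)f+\ii(u\cdot f)f .
\end{equation}

Expand $f=\sum_{k\ge1}f^{(k)}z^{-k}$, where $f^{(1)}=u^*=O(x^m)$. By \eqref{weyl}, $f^{(k+1)}$ equals $\ii f^{(k)}_x$ plus terms that each contain a factor $f^{(s)}$ with $s\le k$. Hence $f^{(k)}=O(x^{m-k+1})$ for $k\le m$. Thus $f(z,0)=O(z^{-m-1})$, and the Schwarz lemma gives $|f(z,0)|\le(\kappa_0/|z|)^{m+1}$.

Fix $\kappa>\kappa_0$ and let $M(x)=\max_{|z|=\kappa}|f(z,x)|$. Cauchy's estimate gives $|u|\le\kappa M$. On $|z|=\kappa$ we also have $|\Im\Lambda|\le\kappa$. By \eqref{weyl},
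\[
\big|\partial_x|f|^2\big|=2\,\big|\,|f|^2\Im\Lambda+(1-|f|^2)\Im(u\cdot f)\big|\le4\kappa M^2 .
\]
Gronwall's inequality gives $M(x)\le M(0)\ee^{2\kappa|x|}$. Therefore
\[
|q(x,0)|\le\kappa_0(\kappa_0/\kappa)^m\ee^{2\kappa|x|}.
\]
For $0<|x|<m/(2\kappa_0)$, the choice $\kappa=m/(2|x|)$ gives \eqref{hole}. For larger $|x|$, \eqref{hole} follows from $|q|\le\sqrt w\le\kappa_0$.
\end{proof}

For the solution with $N=nm$, estimate \eqref{hole} gives $|q|\le\kappa_02^{-N/n}$ on an interval of length $N/(2\ee n\kappa_0)$. This length has the optimal order in $N$. Indeed, by Theorem~\ref{t1}(i), the set of $x$ where any $N$-dark soliton satisfies $|q|^2\le w/2$ has measure at most $4\sum_l\eta_l/w\le4N/\sqrt w$.

For the three-component system of \cite{wx}, it follows that no two-soliton collision extinguishes the whole field. Exactly one three-soliton collision does so at the origin.

For $n=2$ with $a_{1,2}=\mp a$ and $c_1=c_2=c$, the unique two-soliton blackout is explicit. It has $P=z^2-a^2$ and
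\[
z_{1,2}=\mp\xi+\ii\sqrt{R^2-\xi^2},\qquad R^2=c^2+\sqrt{c^4+a^4},\qquad \xi=\frac{R^2+a^2}{2R},
\]
with positions given by \eqref{pos}. To check this, take $\omega_1=\omega_2=c^2$. Then
\[
|Q(s)|^2(1-F_\omega(s))=(s^2+R^2)^2-4\xi^2s^2-2c^2(s^2+R^2)=(s^2-a^2)^2 .
\]
By symmetry, $F_\omega(\pm a)=1$ is the condition $z_{1,2}\in\Gamma$. The construction in the proof of Theorem~\ref{t3} now applies.

\section{Conclusions and discussions}\label{s6}
We have described the dark solitons of the $n$-component defocusing KE equation both far from their collisions and inside them. Any train with finite missing power, finite or infinite, scatters elastically, and the convergence is uniform in space. The $N$-dark solitons are parametrized globally by $N$ free points of $D$. At fixed velocities their intensities fill an explicit convex set. A blackout of order $m$ requires $nm$ solitons, and with exactly that number it is achieved in one way. All statements hold for every real $\rho$, so they include the defocusing vector NLS equation.

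The breathers of \cite{wx} are not treated here, since our uniqueness argument uses the positivity of $b$ that we established for dark solitons. We also make no claim about stability. The limiting distribution of the velocities in the blackout solutions as $m\to\infty$, and the sharp constant in the width of the hole, remain open.

\section*{Appendix}
\noindent\emph{Proof of Lemma~\ref{l1}.}
Identity \eqref{i1} is checked entry by entry. Multiplying it by $-\ii(a-Z^\dagger)^{-1}$ on the left and by $(a-Z)^{-1}$ on the right gives \eqref{i2}.

Write $y=y(z)$ and $\tilde y=y(\zeta)$. By definition,
\[
zWy=Z^\dagger Wy+\ii\psi^\dagger,\qquad \zeta^*\tilde y^\dagger W=\tilde y^\dagger WZ-\ii\psi .
\]
Together with \eqref{i1}, these give
\[
\ii(z-\zeta^*)\,\tilde y^\dagger Wy=(\psi\tilde y)^*(\psi y)-(\psi\tilde y)^*-\psi y+2\tilde y^\dagger Hy .
\]
Since $\Psi(z)=1-\psi y$, this is \eqref{i3}.

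Let $G(z,\zeta)=v(\zeta)^\dagger W^{-1}v(z)$, so that $K=1+\ii(z-\zeta^*)G$. For real $a$, the fraction in \eqref{i4} with $a_j$ replaced by $a$ equals
\[
\ii\,\frac{G(z,\zeta)-G(z,a)}{\zeta^*-a}-\ii\,\frac{G(z,\zeta)-G(a,\zeta)}{z-a}-G(a,\zeta)G(z,a).
\]
The resolvent identity $v(z)-v(a)=-(z-a)(a-Z^\dagger)^{-1}v(z)$ turns this into
\[
\tilde y^\dagger\big[\ii(a-Z^\dagger)^{-1}W-\ii W(a-Z)^{-1}-v(a)v(a)^\dagger\big]y .
\]
By \eqref{i2} it equals $2\tilde y^\dagger H|a-Z|^{-2}y$. Summing with weights $c_j^2$ and using $S(z_l)=1$ proves \eqref{i4}.

From $\psi_x=\ii\psi Z$ and $W_x=-\psi^\dagger\psi$ we get
\[
v_x=-\ii zv-\psi^\dagger,\qquad y_x=-\ii zy-\chi^\dagger\Psi .
\]
By \eqref{i1}, $(z-Z)y=\ii\chi^\dagger\Psi-2\ii W^{-1}Hy$. Hence
\[
\Psi_x=\ii\psi(z-Z)y+h\Psi=2\chi Hy .
\]
Multiply \eqref{i4} by $\zeta^*$ and let $\zeta\to\infty$. We have $\zeta^*\tilde y^\dagger\to-\ii\chi$, and $K(z,\zeta)\to\Psi(z)$ by \eqref{i3}. This gives \eqref{i5}.

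Finally, the formulas for $v_x$ and $y_x$ give $G_x(z,a)=\Psi(z)\Psi(a)^*-K(z,a)$, which is \eqref{i6}.

\medskip\noindent\emph{Proof of Proposition~\ref{p1}.}
We have $\ii\psi_t+\psi_{xx}=0$ and $W_t=-\ii(\psi^\dagger\psi_x-\psi_x^\dagger\psi)$. Differentiating $\chi=\psi W^{-1}$ gives
\begin{align*}
\chi_x&=\psi_xW^{-1}+h\chi,\\
\chi_{xx}&=\psi_{xx}W^{-1}+h\psi_xW^{-1}+(\psi_x\chi^\dagger+h^2+h_x)\chi,\\
\ii\chi_t&=-\psi_{xx}W^{-1}-h\psi_xW^{-1}+(\chi\psi_x^\dagger)\chi .
\end{align*}
Since $h_x=\psi_x\chi^\dagger+\chi\psi_x^\dagger+h^2$, it follows that $\ii\chi_t+\chi_{xx}=2h_x\chi$.

Let $\varphi=\ee^{\ii(ax-a^2t)}$ and $\Omega=\varphi\,v(a)$. Then $\Omega_x=-\psi^\dagger\varphi$ and $\Omega_t=-\ii(\psi^\dagger\varphi_x-\psi_x^\dagger\varphi)$. Therefore
\[
(\ii\partial_t+\partial_x^2)(\chi\Omega)=2h_x(\chi\Omega-\varphi).
\]
So $\varphi\Psi(a)=\varphi-\chi\Omega$ satisfies $(\ii\partial_t+\partial_x^2-2h_x)(\varphi\Psi(a))=0$.

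Put $u_j=c_j\ee^{\ii[a_jx-(a_j^2+2w)t]}\Psi(a_j)$. Since $\Psi=1-\ii h/z+O(z^{-2})$, the coefficient of $1/z$ in \eqref{i5} gives $|u|^2=w+h_x$. Hence $u$ solves the first equation in \eqref{nls}.

The function $\Phi=wx-2w_1t+h$ satisfies $\Phi_x=|u|^2$. By the conservation law $(|u|^2)_t+2\big(\Im(u^\dagger u_x)\big)_x=0$, the quantity $\Phi_t+2\Im(u^\dagger u_x)$ does not depend on $x$. It tends to zero as $x\to+\infty$, where $\psi$ and its derivatives decay. Thus \eqref{nls} holds, and $q=\ee^{-\ii\rho\Phi}u$ is \eqref{sol}.

\end{document}
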